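\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Time symmetry of fine tails]{Time symmetry of the fine tail field of a stationary process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the exchangeable $\sigma$-algebra of the future of a finite-state stationary process coincides with that of its past, so that the one-sided super-$K$ property is invariant under time reversal. We characterize this $\sigma$-algebra intrinsically, extend the theorem to random walks with stationary steps on groups, and show that in a $K$-system the typical partition is super-$K$.
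\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of Rokhlin and Sinai \cite{RS}, the remote past and the remote future of a finite-state stationary process are the same $\sigma$-algebra, namely the Pinsker algebra. In particular, the $K$ property does not depend on the direction of time. A finer tail field is obtained by remembering, along with the remote symbols, how many times each symbol has occurred on the way out to them. This {\em fine tail}, or super-tail, consists of the exchangeable events. For two symbols it describes the invariant sets of the Pascal adic transformation. Following \cite{PS,PT}, a process is called {\em super-$K^+$} if the fine tail of its future is trivial, and {\em super-$K^-$} if the fine tail of its past is trivial.

Independent processes have both properties, by the Hewitt--Savage Theorem \cite{HS}, and there are criteria under Markov, mixing, or Gibbs hypotheses \cite{BF,BdH,PS}. For general processes the two-sided situation is well understood. Counts add nothing to the two-sided tail \cite{BdH,Schmidt}, and, depending on the generator, that tail can be as large as the full $\sigma$-algebra \cite{OW} or as small as the Pinsker algebra \cite{Thouvenot,Austin}. On one side counts do matter. Petersen and Thouvenot \cite{PT} constructed super-$K^+$ generators for $K$-systems with a direct Bernoulli factor, and by Austin's weak Pinsker theorem \cite{Austin} their result covers all $K$-systems of finite entropy. This work leaves open the question whether a process that is super-$K^+$ must also be super-$K^-$ (see the lecture \cite{PetersenTalk}).

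In this paper we show that it must. More is true: {\em the two one-sided fine tails are always the same $\sigma$-algebra} (Theorem \ref{thm:counts}). No ergodicity or mixing is assumed, and the alphabet may be countable if the time-zero partition has finite entropy. Without that condition the answer is negative (Section \ref{sec:examples}). When counts are replaced by products in an arbitrary countable group, we determine exactly when the two tails are equal, and show that one is trivial if and only if the other is (Theorem \ref{thm:main}).

A simple example shows why the Rokhlin--Sinai theorem does not apply. Let $(z_t)$ be independent fair bits and consider the process of pairs $(z_t,z_{t+1})$. The counts of the pairs at times $0,\dots,n-1$, together with $z_n$, determine $z_0$. Thus $z_0$ is measurable with respect to the fine tail. This fine tail is not shift invariant, and its shifts generate a system of positive entropy. We will see that every fine tail is invariant {\em up to the value of the counts}, and that this is enough, because the counts carry little information.

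We now fix notation. Let $T$ be an invertible measure-preserving transformation of a standard probability space $(X,\cB,\mu)$. All $\sigma$-algebras are completed, and are compared modulo null sets. Let $\alpha$ be a measurable map from $X$ to a countable alphabet $A$, with $H(\alpha)<\infty$. Write
\[
\alpha_t=\alpha\circ T^t,\qquad \alpha_{[m,n)}=(\alpha_m,\dots,\alpha_{n-1}),
\]
and let $\cA_{\geq n}$ and $\cA_{<n}$ be the $\sigma$-algebras generated by the $\alpha_t$ with $t\geq n$ and with $t<n$, respectively. Passing to a factor, we assume in Sections \ref{sec:sceneries}--\ref{sec:skew} that $\alpha$ is a generator.

Let $G$ be a countable cancellative semigroup, for example a group, and let $\varphi:X\to G$ be a function of $\alpha$. With $\varphi_t=\varphi\circ T^t$, put
\[
S_{m,n}=\varphi_m\varphi_{m+1}\cdots\varphi_{n-1}\quad(m<n),\qquad S_n=S_{0,n}.
\]
The {\em fine tails} of $(\alpha,\varphi)$ are the decreasing intersections
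\begin{equation}\label{eq:def}
\cF^+=\bigcap_{n\geq1}\big(\sigma(S_{0,n})\vee\cA_{\geq n}\big),\qquad
\cF^-=\bigcap_{n\geq1}\big(\sigma(S_{-n,0})\vee\cA_{<-n}\big).
\end{equation}
Replacing $T$ by $T^{-1}$, $\alpha$ and $\varphi$ by $\alpha_{-1}$ and $\varphi_{-1}$, and $G$ by its opposite semigroup interchanges $\cF^+$ and $\cF^-$. We call this operation {\em time reversal}.

The case of {\em symbol counts} is the one in which $G$ is the free commutative semigroup on $A$ and $\varphi=\alpha$. Then $\cF^+$ consists of the events that agree a.e. with an event determined by $(\alpha_t)_{t\geq 0}$ and invariant under all finite permutations of these coordinates. Indeed, such an event belongs to every term of the intersection. Conversely, if $F\in\cF^+$ and $F_n$ is a version of $F$ determined by $S_n$ and $(\alpha_t)_{t\geq n}$, then $\limsup F_n$ is a permutation-invariant version of $F$.

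For a countable-valued $\zeta$ of finite entropy we write
\[
I(\zeta;\cG\mid\cH)=H(\zeta\mid\cH)-H(\zeta\mid\cG\vee\cH),
\]
omitting $\cH$ when it is trivial. We use the following standard facts (see \cite{Parry}). The quantity $I(\zeta;\cG\mid\cH)$ vanishes exactly when $\zeta$ and $\cG$ are conditionally independent given $\cH$. Conditional entropies of $\zeta$ pass to the limit along increasing or decreasing sequences of $\sigma$-algebras. Finally, with $h=h(T,\alpha)$,
\begin{equation}\label{eq:standard}
H(\alpha_{[0,n)}\mid\cA_{<0})=H(\alpha_{[0,n)}\mid\cA_{\geq n})=nh,\qquad H(\alpha_{[0,n)})=nh+o(n).
\end{equation}

\section{Sceneries}\label{sec:sceneries}

In this section we isolate the property that takes the place of invariance, and use it to describe $\cF^+$ and $\cF^-$ without reference to a generator. For a $\sigma$-algebra $\cW\subset\cB$ write $\cW_n=T^{-n}\cW$. We say that $\cW$ is a {\em scenery} if
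\begin{equation}\label{eq:scenery}
\cW_m\vee\sigma(S_{m,n})=\cW_n\vee\sigma(S_{m,n})\qquad\text{for all } m<n.
\end{equation}
By stationarity it is enough to check this for $m=0$. One may think of $\cW_n$ as a landscape seen from the position of the walk at time $n$: given the net displacement, each view determines the other. The definition is unchanged by time reversal.

\begin{lem}\label{lem:join}
If $\cG_n$ decreases to $\cG$ and $\zeta$ takes countably many values, then $\cG_n\vee\sigma(\zeta)$ decreases to $\cG\vee\sigma(\zeta)$.
\end{lem}

\begin{proof}
For bounded $f$ and each value $z$, a.e. on $\{\zeta=z\}$ we have
\[
E(f\mid\cG_n\vee\sigma(\zeta))=\frac{E(f1_{\{\zeta=z\}}\mid\cG_n)}{\mu(\zeta=z\mid\cG_n)}.
\]
By reverse martingale convergence the numerator and denominator tend to the corresponding quantities for $\cG$, and the limiting denominator is positive a.e. on $\{\zeta=z\}$. Hence the left side tends to $E(f\mid\cG\vee\sigma(\zeta))$.
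\end{proof}

The next lemma expresses the fact that the diagram of possible paths $(S_n)$ looks the same from each of its vertices. Isotropy of this kind is used in \cite{Mela,PetersenDelannoy} to identify the ergodic measures of adic systems.

\begin{lem}\label{lem:isotropy}
$\cF^+$ and $\cF^-$ are sceneries.
\end{lem}

\begin{proof}
Fix $k\geq1$. For $n>k$ we have $S_{0,n}=S_{0,k}S_{k,n}$. By cancellation,
\[
\sigma(S_{0,k})\vee\sigma(S_{0,n})\vee\cA_{\geq n}=\sigma(S_{0,k})\vee\sigma(S_{k,n})\vee\cA_{\geq n}.
\]
As $n\to\infty$, the $\sigma$-algebra $\sigma(S_{k,n})\vee\cA_{\geq n}$ decreases to $\cF^+_k=T^{-k}\cF^+$. Lemma \ref{lem:join} gives $\sigma(S_{0,k})\vee\cF^+=\sigma(S_{0,k})\vee\cF^+_k$. The statement for $\cF^-$ follows by time reversal.
\end{proof}

Define the {\em information rate} of a scenery $\cW$ to be
\[
\iota(\cW)=I(\alpha_0;\cW\mid\cA_{<0})=h-H(\alpha_0\mid\cA_{<0}\vee\cW).
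\]
The following computation, which for invariant $\cW$ is the one behind the Rokhlin--Sinai theorem, shows that the rate is the same whether or not the past is known.

\begin{lem}\label{lem:rate}
If $\cW$ is a scenery, then
\begin{equation}\label{eq:rate1}
I(\alpha_{[0,n)};\cW\mid\cA_{<0})=n\,\iota(\cW)\qquad\text{for all } n\geq1,
\end{equation}
and
\begin{equation}\label{eq:rate2}
\lim_{n\to\infty}\frac1n I(\alpha_{[0,n)};\cW)=\iota(\cW).
\end{equation}
\end{lem}

\begin{proof}
Since $S_{0,t}$ is a function of $\alpha_{[0,t)}$, (\ref{eq:scenery}) implies that
\[
\cW\vee\sigma(\alpha_{[0,t)})=\cW_t\vee\sigma(\alpha_{[0,t)})\qquad(t\geq0).
\]
Therefore, by stationarity,
\[
H(\alpha_t\mid\cA_{<t}\vee\cW)=H(\alpha_t\mid\cA_{<t}\vee\cW_t)=h-\iota(\cW).
\]
Summing over $0\leq t<n$ and using (\ref{eq:standard}) gives (\ref{eq:rate1}). In the same way,
\[
H(\alpha_t\mid\sigma(\alpha_{[0,t)})\vee\cW)=H(\alpha_0\mid\sigma(\alpha_{[-t,0)})\vee\cW),
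\]
and the right side decreases to $h-\iota(\cW)$ as $t\to\infty$. Averaging over $0\leq t<n$ shows that $H(\alpha_{[0,n)}\mid\cW)/n\to h-\iota(\cW)$. With (\ref{eq:standard}) this gives (\ref{eq:rate2}).
\end{proof}

\begin{thm}\label{thm:intrinsic}
For a scenery $\cW$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\iota(\cW)=0$;
\item[(b)] $\cW\subset\cA_{<0}$;
\item[(c)] $\cW\subset\cF^-$;
\item[(d)] $I(\eta_{[0,n)};\cW)=o(n)$ for every countable-valued $\eta$ on $X$ with $H(\eta)<\infty$.
\end{enumerate}
Thus $\cF^-$ is the largest scenery that satisfies {\rm(d)}. In particular, $\cF^-$ and $\cF^+$ depend only on $T$ and $\varphi$: they are the same for all finite-entropy generators of which $\varphi$ is a function.
\end{thm}

\begin{proof}
Assume (a). By (\ref{eq:rate1}), $\alpha_{[0,n)}$ and $\cW$ are conditionally independent given $\cA_{<0}$. Hence for $W\in\cW$,
\[
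\mu(W\mid\cA_{<n})=\mu(W\mid\cA_{<0})\qquad\text{for all } n\geq 1.
\]
Since $\alpha$ generates, the left side tends to $1_W$. So $W\in\cA_{<0}$, which is (b).

If (b) holds, then $\cW_{-n}\subset\cA_{<-n}$, and by (\ref{eq:scenery})
\[
\cW\subset\cW_{-n}\vee\sigma(S_{-n,0})\subset\cA_{<-n}\vee\sigma(S_{-n,0})
\]
for all $n\geq1$. This is (c). Since $\cF^-\subset\cA_{<0}$, (c) implies (a).

By (\ref{eq:rate2}), (d) implies (a). Conversely, for each $k\geq1$,
\begin{align*}
I(\eta_{[0,n)};\cW)&\leq I(\alpha_{[-k,n+k)};\cW)+H(\eta_{[0,n)}\mid\alpha_{[-k,n+k)})\\
&\leq I(\alpha_{[0,n)};\cW)+2kH(\alpha)+nH(\eta\mid\alpha_{[-k,k)}).
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $k\to\infty$. Since $H(\eta\mid\alpha_{[-k,k)})\to0$, we see that (a) implies (d).

By Lemma \ref{lem:isotropy}, $\cF^-$ is itself a scenery, so it is the largest one satisfying (d). Neither (\ref{eq:scenery}) nor (d) mentions $\alpha$, so $\cF^-$ does not depend on the generator. Time reversal gives the same conclusion for $\cF^+$.
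\end{proof}

When $G$ has one element, the sceneries are the invariant $\sigma$-algebras and $\cF^-$ is the Pinsker algebra.

\section{Time symmetry}\label{sec:symmetry}

To decide whether $\cF^+\subset\cF^-$ it now suffices to compute the information rate of $\cF^+$. The sequence $H(S_n)$ is subadditive, so the {\em asymptotic entropy}
\[
\kappa=\lim_{n\to\infty}\frac1nH(S_n)
\]
exists. It is unchanged by time reversal. The lower bound in the next lemma adapts to dependent steps the computation of Derriennic \cite{Derriennic} and Kaimanovich and Vershik \cite{KV} for random walks. Only the upper bound is needed for symbol counts.

\begin{lem}\label{lem:kappa}
$\iota(\cF^+)=\kappa$.
\end{lem}

\begin{proof}
By (\ref{eq:standard}),
\begin{equation}\label{eq:excess}
I(\alpha_{[0,n)};\cA_{\geq n})=H(\alpha_{[0,n)})-nh=o(n).
\end{equation}
Since $\cF^+\subset\sigma(S_n)\vee\cA_{\geq n}$, it follows that
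\[
I(\alpha_{[0,n)};\cF^+)\leq I(\alpha_{[0,n)};\cA_{\geq n})+H(S_n)=n\kappa+o(n).
\]
By Lemma \ref{lem:isotropy} and (\ref{eq:rate2}), $\iota(\cF^+)\leq\kappa$.

For the opposite inequality let $a_n=H(S_n\mid\cA_{\geq n})$. Since $S_n$ is a function of $\alpha_{[0,n)}$, (\ref{eq:excess}) shows that $H(S_n)-a_n=o(n)$, so $a_n/n\to\kappa$. Fix $k\geq1$. For $n>k$ the pairs $(\alpha_{[0,k)},S_{0,n})$ and $(\alpha_{[0,k)},S_{k,n})$ determine each other. Expanding their common entropy given $\cA_{\geq n}$ in two ways, we find that
\begin{multline*}
a_n+H(\alpha_{[0,k)}\mid\sigma(S_{0,n})\vee\cA_{\geq n})\\
=a_{n-k}+H(\alpha_{[0,k)}\mid\sigma(S_{k,n})\vee\cA_{\geq n}).
\end{multline*}
Both conditional entropies converge as $n\to\infty$. Hence $a_n-a_{n-k}$ converges, and its limit can only be $k\kappa$. Therefore
\[
H(\alpha_{[0,k)}\mid\cF^+)=H(\alpha_{[0,k)}\mid\cF^+_k)-k\kappa\leq H(\alpha_{[0,k)})-k\kappa .
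\]
Thus $I(\alpha_{[0,k)};\cF^+)\geq k\kappa$ for all $k$, and (\ref{eq:rate2}) gives $\iota(\cF^+)\geq\kappa$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a countable cancellative semigroup, and let $\varphi:X\to G$ be a function of $\alpha$, where $H(\alpha)<\infty$. Then $\cF^+=\cF^-$ if and only if $\kappa=0$. In every case, $\cF^+$ is trivial if and only if $\cF^-$ is trivial.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:intrinsic} to the scenery $\cF^+$. By Lemma \ref{lem:kappa}, we have $\cF^+\subset\cF^-$ if and only if $\kappa=0$. By time reversal, the same condition is equivalent to $\cF^-\subset\cF^+$. This proves the first statement.

If $\cF^+$ is trivial, then $\kappa=\iota(\cF^+)=0$, so $\cF^-=\cF^+$ is trivial too. The converse follows by time reversal.
\end{proof}

\begin{lem}\label{lem:commutative}
If $G$ is commutative, then $\kappa=0$.
\end{lem}

\begin{proof}
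Let $A_0\subset A$ be finite, and let $\alpha'$ be obtained from $\alpha$ by merging the symbols of $A_0$ into one. Then $S_n$ is determined by $\alpha'_{[0,n)}$ together with the numbers of occurrences in $\alpha_{[0,n)}$ of the symbols of $A_0$. Hence
\[
H(S_n)\leq|A_0|\log(n+1)+nH(\alpha'),
\]
and $\kappa\leq H(\alpha')$. Since $H(\alpha)<\infty$, $H(\alpha')\to0$ as $A_0$ increases to $A$.
\end{proof}

\begin{thm}\label{thm:counts}
Let $(\alpha_t)_{t\in\Z}$ be a stationary process on a finite alphabet, or on a countable alphabet with $H(\alpha_0)<\infty$. Then the exchangeable $\sigma$-algebras of $(\alpha_0,\alpha_1,\dots)$ and of $(\alpha_{-1},\alpha_{-2},\dots)$ coincide modulo null sets. In particular, the process is super-$K^+$ if and only if it is super-$K^-$.
\end{thm}

\begin{proof}
These $\sigma$-algebras are $\cF^+$ and $\cF^-$ for symbol counts. Apply Lemma \ref{lem:commutative} and Theorem \ref{thm:main}.
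\end{proof}

From now on we speak simply of {\em super-$K$} processes.

\section{Skew products}\label{sec:skew}

Suppose now that $G$ is a countable group. The skew product
\[
\tilde T(x,g)=(Tx,g\varphi(x))
\]
on $X\times G$ preserves the product of $\mu$ with counting measure. It may be conservative or dissipative. Let $Z_n$ be the $G$-coordinate of $\tilde T^n(x,g)$, so that $Z_n=gS_{0,n}$ and $Z_{-n}=gS_{-n,0}^{-1}$ for $n\geq1$. For $n\geq0$ put
\[
\cC^+_n=\sigma(Z_n,\ \alpha_t:t\geq n),\qquad \cC^-_n=\sigma(Z_{-n},\ \alpha_t:t<-n).
\]
Both sequences decrease, and $\cC^\pm_n=\tilde T^{\mp n}\cC^\pm_0$. Their intersections $\cP^+$ and $\cP^-$ are therefore invariant under $\tilde T$ and $\tilde T^{-1}$.

Triviality of $\cP^+$ is exactness of the one-sided skew product, which has been studied for Gibbs--Markov bases in \cite{AD}. The next theorem shows that over any base of finite entropy, exactness depends neither on the direction of time nor on the one-sided presentation.

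\begin{thm}\label{thm:skew}
The $\sigma$-algebras $\cP^+$ and $\cP^-$ are the same for all finite-entropy generators $\alpha$ of which $\varphi$ is a function. They are equal to each other if and only if $\kappa=0$, and in particular whenever $G$ is abelian. In every case, $\cP^+$ is trivial if and only if $\cP^-$ is trivial.
\end{thm}

\begin{proof}
If $E\in\cP^+$, then each section $E_g=\{x:(x,g)\in E\}$ belongs to $\cF^+$. Conversely, let $F\in\cF^+$, and write $F=\{(S_n,(\alpha_t)_{t\geq n})\in B_n\}$ a.e. Then
\[
E=\limsup_{n\to\infty}\{(Z_n,(\alpha_t)_{t\geq n})\in B_n\}
\]
belongs to $\cP^+$, and its section at the identity is $F$. The same statements hold for $\cP^-$ and $\cF^-$.

Let $\beta$ be another finite-entropy generator of which $\varphi$ is a function. By Theorem \ref{thm:intrinsic}, all sections of sets in $\cP^+(\alpha)$ lie in $\cF^+(\beta)$, and so are measurable with respect to $(\beta_t)_{t\geq0}$. Thus $\cP^+(\alpha)\subset\cC^+_0(\beta)$. Applying $\tilde T^{-n}$ and intersecting over $n$ gives $\cP^+(\alpha)\subset\cP^+(\beta)$. The roles of $\alpha$ and $\beta$ can be exchanged, and $\cP^-$ is treated in the same way.

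If $\kappa=0$, then by Theorem \ref{thm:main} all sections of sets in $\cP^+$ lie in $\cA_{<0}$. Thus $\cP^+\subset\cC^-_0$, and by invariance $\cP^+\subset\cP^-$. The reverse inclusion is symmetric. Conversely, if $\cP^+=\cP^-$, then taking sections at the identity gives $\cF^+=\cF^-$, so $\kappa=0$.

Finally, if one of $\cP^\pm$ is trivial, then so is the corresponding $\cF^\pm$. By Theorem \ref{thm:main}, $\kappa=0$, and hence $\cP^+=\cP^-$.
\end{proof}

\section{Typical partitions}\label{sec:typical}

We return to symbol counts, on a fixed finite alphabet $A$. Changing the partition now changes $\varphi$, and the example in the introduction shows that this can destroy the super-$K$ property. In this section we show that in a $K$-system such partitions are exceptional. We give the set of measurable maps $X\to A$ the complete metric $\mu(\alpha\neq\beta)$.

For $0<\delta<1/|A|$, by {\em $\delta$-noise} we mean an i.i.d. process $(\xi_t)$ that takes each value in $A$ with probability $\delta$, and otherwise takes an extra value $*$.

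\begin{lem}\label{lem:noise}
Let $(\gamma_t)$ be a stationary process on $A$ with trivial future tail, and let $(\xi_t)$ be an independent $\delta$-noise. Put $\beta_t=\gamma_t$ if $\xi_t=*$, and $\beta_t=\xi_t$ otherwise. Then $(\beta_t)$ is super-$K$.
\end{lem}

\begin{proof}
Let $F=\{(\beta_t)_{t\geq0}\in E\}$, where $E$ is invariant under finite permutations, and fix $m$. For $u\in A^m$ and $c=(c_t)_{t\geq m}$, let $p(u,c)$ be the probability that $u$, followed by the result of applying the noise to $c$, lies in $E$.

We claim that $p(u,c)$ does not depend on $u$. Condition on the times $t\geq m$ at which $\xi_t\neq *$, and on the symbols written at all but the first $N$ of these times. Membership in $E$ then depends only on the sum of the count vector of $u$ and the count vector $M_N$ of $N$ independent uniform symbols. Hence $|p(u,c)-p(u',c)|$ is at most the total variation distance between the laws of $M_N$ and $M_N+v$, where $v$ is the difference of the count vectors of $u$ and $u'$. The entries of $v$ sum to $0$, so by the local limit theorem for the multinomial distribution this distance tends to $0$ as $N\to\infty$. This proves the claim.

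The conditional probability of $F$, given the whole process $(\gamma_t)$ and $\xi_{[0,m)}$, is $p(\beta_{[0,m)},(\gamma_t)_{t\geq m})$. By the claim it is a function of $(\gamma_t)_{t\geq m}$ alone. As $m\to\infty$ it converges to $1_F$. So $F$ belongs to the future tail of $(\gamma_t)$, and has probability $0$ or $1$.
\end{proof}

\begin{thm}\label{thm:typical}
If $T$ is a $K$-automorphism of finite positive entropy, then the maps $\alpha:X\to A$ that define super-$K$ processes form a dense $G_\delta$ set.
\end{thm}

\begin{proof}
For $n>k$ let
\[
\Phi_{k,n}(\alpha)=I(\alpha_{[0,k)};\sigma(S_n)\vee\cA_{\geq n}).
\]
As $n\to\infty$ this decreases to $I(\alpha_{[0,k)};\cF^+)$. Since $\cF^+\subset\cA_{\geq0}$, the process is super-$K$ if and only if $\inf_n\Phi_{k,n}(\alpha)=0$ for every $k$. By (\ref{eq:standard}) and the chain rule,
\begin{multline*}
nh(T,\alpha)=H(S_n\mid\cA_{\geq n})+H(\alpha_{[0,k)}\mid\sigma(S_n)\vee\cA_{\geq n})\\
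+H(\alpha_{[0,n)}\mid\sigma(\alpha_{[0,k)},S_n)\vee\cA_{\geq n}).
\end{multline*}
Each term on the right is an infimum of continuous functions of $\alpha$, obtained by truncating the future, and so is upper semicontinuous. The left side is continuous in $\alpha$, so each of the three terms is continuous. Hence $\Phi_{k,n}$ is continuous, and the super-$K$ maps form a $G_\delta$ set.

For density we use Austin's theorem \cite{Austin}: for each $\epsilon>0$, an ergodic automorphism is isomorphic to the product of a Bernoulli shift and an automorphism of entropy less than $\epsilon$. Thus $T\cong R\times B$, with $B$ Bernoulli of finite positive entropy. Choose $\delta_j\downarrow0$ so that the entropies of the $\delta_j$-noises $B_j$ add up to $h(B)$. Bernoulli shifts of equal entropy are isomorphic \cite{Ornstein}, so
\[
T\cong R\times B_1\times B_2\times\cdots .
\]
Any $\alpha$ is as close as we like to a map $\gamma$ that is measurable with respect to $R\times B_1\times\dots\times B_{j-1}$, for all large $j$. The process $(\gamma_t)$ has trivial tail because $T$ is a $K$-automorphism. Applying the noise $B_j$ to it gives a map $\beta$ with $\mu(\beta\neq\gamma)\leq|A|\delta_j$, and $\beta$ is super-$K$ by Lemma \ref{lem:noise}.
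\end{proof}

\section{Two examples}\label{sec:examples}

Both examples concern symbol counts.

(1) {\em Every ergodic system of zero entropy is the fine tail of a $K$ process on three symbols.} Let $(Y,\nu,R)$ be ergodic with zero entropy, and let $c:Y\to\{1,2\}$ be a generator. Let $(\epsilon_t)$ be independent fair bits, independent of $y\in Y$. Form the skew product of the type studied in \cite{Meilijson} that shifts $\epsilon$ and sends $y$ to $R^{\epsilon_0}y$, and put $\alpha=\epsilon_0c(y)\in\{0,1,2\}$. Then $\alpha$ is a generator.

At time $n$ the point of $Y$ is $R^{N}y$, where $N$ is the number of nonzero symbols in $\alpha_{[0,n)}$. So $\sigma(y)$ is a scenery. The nonzero symbols of the future spell out $(c(R^jy))_{j\geq0}$, which determines $y$ because $R$ has zero entropy. By the time reversal of Theorem \ref{thm:intrinsic}, $\sigma(y)\subset\cF^+$.

Conversely, for fixed $y$, permuting $\epsilon_0,\dots,\epsilon_{n-1}$ changes neither $S_n$ nor $(\alpha_t)_{t\geq n}$. The Hewitt--Savage Theorem therefore gives $\cF^+\subset\sigma(y)$. Thus $\cF^+=\cF^-=\sigma(y)$.

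The ordinary tail is an invariant $\sigma$-algebra contained in $\sigma(y)$. If $\{y\in D\}$ belongs to it, then $1_D(R^{\epsilon_0}y)$ is a function of $y$ alone, so $D$ is $R$-invariant and hence trivial. The process is therefore $K$.

(2) {\em Theorem \ref{thm:counts} fails if $H(\alpha)=\infty$.} Let $z_t$ and $L_t$, $t\in\Z$, be independent, with $z_t$ a fair bit and $\mu(L_t\geq k)=1/(k+1)$ for $k\geq0$. Let $\alpha_t$ be the word $z_tz_{t+1}\dots z_{t+L_t}$.

Since $\sum_{t\geq1}\mu(L_{-t}\geq t)=\infty$, almost surely infinitely many of the words $\alpha_{-t}$ reach time $0$. So $z_0$ is measurable with respect to the ordinary past tail, and $\cF^-$ is not trivial.

Call $n\geq1$ a {\em cut} if $t+L_t<n$ for all $0\leq t<n$. The cuts form a renewal process, and $n$ is a cut with probability
\[
\prod_{k=1}^n\frac{k}{k+1}=\frac1{n+1}.
\]
These probabilities have infinite sum, so there are almost surely infinitely many cuts. They divide $(\alpha_t)_{t\geq0}$ into finite pieces. Each piece involves only the variables $z_t$ and $L_t$ of its own time interval, so the pieces are i.i.d. An exchangeable event is invariant under finite permutations of the pieces, and by the Hewitt--Savage Theorem it is trivial. Thus this process is super-$K^+$ but not super-$K^-$.

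\section{Remarks}

(1) Every ergodic system of finite entropy has a finite generator whose future fine tail is the Pinsker algebra \cite{PT,Austin}. By Theorem \ref{thm:counts}, the past fine tail of any such generator is the Pinsker algebra as well.

(2) Theorem \ref{thm:counts} can be applied to the process of overlapping $k$-blocks, so it also holds for counts of words of any fixed length. For $k=2$ it concerns the partially exchangeable $\sigma$-algebra, which is defined by transition counts.

(3) If $A$ is finite and the semigroup generated by the values of $\varphi$ has subexponential growth, then $\kappa=0$ for every stationary process, so $\cF^+=\cF^-$. At the other extreme, if $G$ is the free semigroup on $A$ and $\varphi=\alpha$, then $\cF^+=\cA_{\geq0}$, $\cF^-=\cA_{<0}$, and $\kappa=h$.

(4) For independent steps, the last statement of Theorem \ref{thm:main} is the known consequence of the entropy criterion \cite{Derriennic,KV} that a random walk of finite entropy has trivial tail exactly when the reflected walk does. With dependent steps, $\kappa=0$ no longer implies triviality, even for $K$ processes, as the first example of Section \ref{sec:examples} shows.

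(5) Our proof gives no rates. We do not know whether the speeds at which the two sequences of $\sigma$-algebras in (\ref{eq:def}) approach their common limit are related.

\end{document}
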